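# Parker's conjecture on orthogonal determinants holds outside 28 simple groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be an orthogonal representation of a finite group over a $p$-adic field with uniformizer $\pi$. Serre [Se], following Thompson, shows that $V$ has an invariant lattice with $\pi\Lambda^\#\subset\Lambda\subset\Lambda^\#$. For odd $p$ he identifies $\Lambda^\#/\Lambda$ with the second Springer residue of $V$. For $p=2$ the Witt class of $\Lambda^\#/\Lambda$ is its dimension mod 2, which is the parity of the valuation of $\det V$. Richard Parker observed that this residue seems to vanish whenever it is independent of the chosen form.

A character $\chi$ is *orthogonally stable* if it is afforded by a real representation and has no real-valued irreducible constituent of odd degree. Its invariant forms then have a common determinant $\det\chi\in\mathbb Q(\chi)^\times/\mathbb Q(\chi)^{\times2}$ [NP].

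**Parker's conjecture** [Ne, Conjecture 1.3]. *If $\chi$ is orthogonally stable, then $\det\chi$ has even valuation at every prime of $\mathbb Q(\chi)$ above 2.*

**Previous results.** Nebe [Ne] proved the conjecture for solvable groups. Hoyer proved it for symmetric groups [Ho1], alternating and finite Coxeter groups [Ho3], and $\mathrm{GL}_n(q)$ with $q$ odd [Ho2]. The determinants are known explicitly for some families of small rank, such as $\mathrm{SL}_2(q)$, $\mathrm{SL}_3(q)$ and $\mathrm{SU}_3(q)$ [BN, HN], and for many small ATLAS groups [NP, BNP].

**New results.**

**Theorem A.** *Parker's conjecture holds for all finite groups if it holds for the finite simple groups.*

**Theorem B.** *Parker's conjecture holds for every finite group that has no composition factor isomorphic to a sporadic group, to ${}^2F_4(2)'$ or to $F_4(2)$.*

So the conjecture is equivalent to a finite check on these 28 groups. I do not carry out that check. The computations cited above treat some of the 28, but the Monster, for example, remains open. The proofs use the classification of finite simple groups and require no machine computation.

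The main new tool is a formula that computes the residue through Alvis–Curtis duality (§4). The groups $\mathrm{Sp}_{2n}(2)$ also need Bessel models and a theta correspondence (§5). In odd characteristic the key is the bar involution of the Hecke algebra (§6).

## 1. The local invariant

Let $F_0$ be the completed maximal unramified extension of $\mathbb Q_2$, and fix an embedding $\overline{\mathbb Q}\subset\overline{F_0}$. A character is *2-rational* if its values lie in $F_0$. Throughout, $F$ is a finite extension of $F_0$, with normalized valuation $v$, valuation ring $\mathcal O$, uniformizer $\pi$ and residue field $k$. Its Brauer group is trivial, and its finite extensions are totally ramified.

For an $F$-space $X$ with a nondegenerate symmetric form, put
$$\delta(X)=v(\det X)\in\mathbb Z/2 .$$
This is additive and vanishes on hyperbolic spaces. Also $\delta(X\otimes Y)=\delta(X)\dim Y+\delta(Y)\dim X$.

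We write $\langle c\rangle X$ for $X$ with its form multiplied by $c$. Spaces of homomorphisms carry the form $\operatorname{tr}(f^*g)$, and induced modules carry the orthogonal sum form. Frobenius reciprocity then multiplies forms by the index.

An *orthogonal module* is an $FG$-module with an invariant nondegenerate symmetric form. It is *stable* if no absolutely irreducible constituent is real-valued of odd degree. Say that $G$ has **property (P)** if $\delta(X)=0$ for every $F$ and every stable orthogonal $FG$-module $X$. Taking $F=F_0(\chi)$ and varying $\chi$ over its Galois conjugates shows that (P) is Parker's conjecture for $G$.

We use a theorem of Isaacs, Liebeck, Navarro and Tiep [ILNT]: *an irreducible character $\chi$ of odd degree is 2-rational or has $\sqrt{-1}\in\mathbb Q(\chi)$.* In particular, real irreducible characters of odd degree are 2-rational.

Decompose an orthogonal module $X$ according to the simple factors of $FG$. Two factors interchanged by $g\mapsto g^{-1}$ contribute a hyperbolic space. The other factors contribute as follows.

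**Lemma 1.1.** *Let $\chi\in\operatorname{Irr}(G)$ belong to a factor preserved by the involution. Let $X_\chi$ be the corresponding summand, $m$ the multiplicity of $\chi$, and $Z$ a module affording $\chi$ over $E=F(\chi)$.*

1. *If $\chi$ does not have indicator $+$, then $\delta(X_\chi)=0$.*
2. *If $\chi$ has indicator $+$ and even degree, then $\delta(X_\chi)=m\,\delta_E(Z)$.*
3. *If $\chi$ is real of odd degree and $m$ is even, then $\delta(X_\chi)=\delta(\operatorname{Hom}_G(Z,X))$.*

*Proof.* The form on $X_\chi$ is the trace of a bilinear or hermitian form over $E$. Taking the trace of an even-dimensional symmetric form preserves $\delta$, because $v_F\circ N_{E/F}=v_E$.

If $\chi$ is real, then $X_\chi=Z\otimes_EM$, and the forms on the two factors are both symmetric or both alternating. This gives 2, 3 and the symplectic case of 1.

In the hermitian case write $E=E^+(\sqrt d)$. The determinant over $E^+$ is $(-d)^{m\chi(1)}$. If $\chi(1)$ is odd, we may take $d=-1$ by [ILNT]. ∎

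So it suffices to check (P) on absolutely irreducible modules of even dimension.

**Lemma 1.2.** *Let $H$ be an $\mathcal O$-order with involution, acting on a space $N$ compatibly with its form. Let $\Lambda\subset\Lambda^\#$ be an $H$-lattice. Then $T=\Lambda^\#/\Lambda$ is self-dual, and $\delta(eN)\equiv\operatorname{length}(eT)$ for every self-adjoint idempotent $e\in H$.*

*If $H/\pi H=kG$ as an algebra with involution, and $\Lambda/\pi\Lambda$ has no trivial composition factor, then $\delta(N)=0$.*

*Proof.* The form induces a perfect pairing $T\times T\to F/\mathcal O$, and $e\Lambda^\#$ is the dual of $e\Lambda$. The last assertion follows from Fong's lemma: nontrivial self-dual simple $kG$-modules have even dimension. ∎

## 2. Reduction to simple groups

Call a class $\mathcal C$ of simple groups *closed* if it contains the cyclic ones and all composition factors of the odd-index maximal subgroups of its members. By induction on the order, the property of having all composition factors in $\mathcal C$ then passes to subgroups of odd index.

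**Theorem 2.1.** *If $\mathcal C$ is closed and its nonabelian members have (P), then every group with composition factors in $\mathcal C$ has (P).*

*Proof.* Let $G$ be a counterexample of least order. Let $Z$ be an absolutely irreducible orthogonal module of even dimension with $\delta(Z)\ne0$.

A maximal normal subgroup $N$ has (P), so $Z|_N$ has a real constituent of odd degree. All constituents are conjugate to this one. Hence the homogeneous components are defined over $F$, mutually orthogonal and isometric. Their number must be odd. One component is then a counterexample for its stabilizer, so by minimality there is only one.

Thus $Z=Y\otimes M$, where $Y$ is an absolutely irreducible orthogonal $N$-module of odd dimension. Here $\dim M$ is even and $\delta(M)=\delta(Z)$. Each $g\in G$ acts as $a_g\otimes b_g$ with $a_g,b_g$ similitudes. In odd dimension a similitude is uniquely a scalar multiple of an element of $\mathrm{SO}(Y)$, so we may normalize $a_g\in\mathrm{SO}(Y)$. Then $g\mapsto b_g$ is an absolutely irreducible orthogonal representation in which $N$ acts by $\pm1$.

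As $\dim M>1$, the simple group $S=G/N$ is nonabelian. The module $M$ is a module for $S$, or for $S\times C_2$, or a faithful module for a perfect group $2.S$. The first two cases contradict (P) for $S$.

In the third case, transfer shows that the central involution lies in the derived group of a Sylow 2-subgroup. So $M$ has no linear constituent on that subgroup. The subgroup has (P) by minimality, and again $\delta(M)=0$. ∎

This proves Theorem A. It also recovers Nebe's theorem for solvable groups, which we use freely.

## 3. Alternating groups

For completeness we deduce this case, due to Hoyer [Ho3], from her theorem for $S_n$ [Ho1].

**Proposition 3.1.** *$A_n$ has (P).*

*Proof.* Use induction on $n\ge5$. Let $V$ be absolutely irreducible, orthogonal and of even dimension. By [Ho1] we may assume that $V$ is half of a Specht module $S^\lambda$ with $\lambda$ self-conjugate. By induction we may assume that $V|_{A_{n-1}}$ is not stable. The branching rule then gives an off-diagonal box whose removal leaves a partition $\mu$ of odd degree.

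Let $2^r\le n-1<2^{r+1}$. By Macdonald's criterion (see [Ho1, §2]), $\mu$ has a hook of length $2^r$ whose removal leaves a partition of odd degree.

Suppose this hook is off the diagonal. Then $\lambda$ has two conjugate hooks of length at least $2^r$. They share at most one box and miss the box $(1,1)$. So $n=2^{r+1}$ and both hooks have length $2^r$. Hence $\lambda$ has empty $2^r$-core and no hook of length $n$. The hook formula gives $\dim S^\lambda\equiv2\pmod 4$, a contradiction.

Suppose the hook is on the diagonal. Its removal leaves a self-conjugate partition of odd degree, which has size at most 1. So the diagonal hook lengths of $\lambda$ are $(2^r+1)$ or $(2^r+1,1)$. In the first case $\dim V=\dim S^\mu$ is odd. In the second, $\lambda$ has 2-core $(3,2,1)$. It then lies outside the principal block, and Lemma 1.2 applies. ∎

## 4. Characteristic 2 and Alvis–Curtis duality

Let $G$ be a finite reductive group in characteristic 2, with the ambient algebraic group having connected centre. Let $U$ be a Sylow 2-subgroup, $W$ the Weyl group and $\Delta$ its simple system. Let $P_J=U_JL_J$, for $J\subset\Delta$, be the standard parabolic subgroups. They have odd index. We use the following standard facts [Car, Chapters 8–10; GM, Chapter 3].

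* For irreducible $\chi$, the Alvis–Curtis dual $\sum_J(-1)^{|J|}R_{L_J}^G{}^*R^G_{L_J}\chi$ is $\pm\chi^D$ with $\chi^D$ irreducible. Duality is an involution and commutes with Harish-Chandra induction and restriction. On each Harish-Chandra series it is the sign twist [HL2].
* The Gelfand–Graev module is multiplicity free. Its constituents are called *generic*, and their duals *semisimple*. Both kinds are rational combinations of Deligne–Lusztig characters. They are therefore 2-rational, since tori have odd order.
* Semisimple characters have odd degree. Their Harish-Chandra restrictions are multiplicity-free sums of semisimple characters. (Apply duality to Rodier's theorem that Gelfand–Graev modules restrict to Gelfand–Graev modules.)
* For a cuspidal pair $(L,\rho)$, the relative Weyl group $W_\rho$ is a reflection group on the fixed space $\mathfrak a$ of $W_L$ [Lu, Chapter 8]. For Suzuki and Ree groups this is immediate: either $\dim\mathfrak a\le1$, or $W=D_{16}$ and $\rho$ is a linear character of odd order, so that $-1\in W_\rho$ forces $\rho=1$.

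### 4.1 The duality formula

For orthogonal modules $A$ and $X$ define
$$\mathbf DX=\mathop{\perp}_{J\subset\Delta}\operatorname{Ind}_{P_J}^GX^{U_J},$$
$$[A,X]=\delta(\operatorname{Hom}_G(A,\mathbf DX))=\sum_J\delta\big(\operatorname{Hom}_{L_J}(A^{U_J},X^{U_J})\big).$$
The bracket is symmetric and biadditive. Let $\operatorname{Reg}X$ be the sum of the eigenspaces of those characters $U\to\{\pm1\}$ that are nontrivial on every $U_J$ with $J\ne\Delta$.

**Proposition 4.1.** *The spaces $\mathbf DX$ and $\operatorname{Reg}X$ have the same $\delta$ and the same dimension mod 2.*

*Let $V$ be an orthogonal module affording an irreducible character $\chi$ of even degree. Then $\chi^D$ is afforded by an orthogonal module $X$, and*
$$\delta(V)=\delta(\operatorname{Reg}X)+\sum_\theta[\theta,X],\tag{1}$$
*where $\theta$ runs over the real irreducible characters of odd degree, each with any invariant form.*

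*Proof.* Induction from $P_J$ preserves $\delta$ and the parity of the dimension. By (P) for $U$, both invariants of $X^{U_J}$ are those of the sum of the eigenspaces $X_\lambda$ with $\lambda:U/U_J\to\{\pm1\}$. For fixed $\lambda$, the sets $J$ with $\lambda|_{U_J}=1$ are the supersets of one set. Their number is odd exactly when that set is $\Delta$. This proves the first assertion.

The character $\chi^D$ has the same field of values as $\chi$. It has odd multiplicity in $\mathbf DV$, so it has indicator $+$. In $\mathbf DX$, the character $\chi$ has odd multiplicity and all others have even multiplicity. Now apply Lemma 1.1 to $\mathbf DX$. ∎

### 4.2 Computing the brackets

Let $A$ be an orthogonal module affording an irreducible character $\theta$. Assume that $\theta$ occurs exactly once in $R_L^G\rho$, where $\rho$ is cuspidal with values in $F$.

Choose a chamber $C$ of $W_\rho$, with simple reflections $\Sigma$. For $s\in\Sigma$, let $M\supset L$ be the Levi subgroup of the wall of $s$. Write $R_L^M\rho=\tau+\tau'$, with $\tau$ the constituent lying under $\theta$, and put
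$$q_s=\tau'(1)/\tau(1).$$
Let $H$ be the Hecke algebra of $W_\rho$ with relations $(T_s-q_s)(T_s+1)=0$. It is the Howlett–Lehrer algebra [HL1], normalized so that $\theta$ corresponds to the index character $T_x\mapsto q_x$.

For $K\subset\Sigma$ put $p_K=\sum_{x\in W_K}q_x$. For an $H$-module $N$, let $N^K$ be the subspace where $T_s=q_s$ for all $s\in K$, and let $e_K=p_K^{-1}\sum_{x\in W_K}T_x$ be the projection onto it.

**Proposition 4.2.** *There is a parameter-preserving diagram automorphism $w$ of $\Sigma$, with $w^2=1$, that has the following property. For every orthogonal module $X$, the $H$-module $N=\operatorname{Hom}_G(R_L^G\rho,X)$ carries a nondegenerate symmetric form with $T_s^*=T_{w(s)}$, and*
$$[A,X]=\sum_{K=wK}\delta\big(\langle\rho(1)p_K\rangle N^K\big).\tag{2}$$

*Proof.* **Facets.** The parabolic subgroups $Q\supset L$, understood as algebraic groups, correspond to the facets of the arrangement induced by $W$ on $\mathfrak a$. We write $P$ for those with Levi factor $L$, which are the open facets.

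Let $A_Q$ be the part of $A^{U_Q}$ in the series $(L,\rho)$. By multiplicity one it is irreducible. By uniqueness of cuspidal support, the pairs consisting of a subset $J$ and a constituent of $A^{U_J}$ correspond to the $W_\rho$-orbits of facets. They therefore correspond to the facets in $\overline C$.

Put $N_Q=\operatorname{Hom}_Q(A_Q,X)$. For $Q\subset Q'$, restriction embeds $N_{Q'}$ in $N_Q$.

**Identifying the spaces $N_Q$.** The averaging idempotent $e_{P'}$ of $U_{P'}$ maps $U_P$-invariants isomorphically onto $U_{P'}$-invariants [HL3]. Define
$$t_{P'P}:N_P\to N_{P'},\qquad f\mapsto e_{P'}\,f\,(e_{P'}|_{A_P})^{-1}.$$
If $P,P'\subset Q$, this map is compatible with the two embeddings of $N_Q$. If $P'$ lies on a minimal gallery from $P$ to $P''$, then $U_{P'}=(U_{P'}\cap U_{P''})(U_{P'}\cap U_P)$, and so
$$t_{P''P'}t_{P'P}=t_{P''P}.\tag{3}$$

Suppose $P$ and $P'$ are adjacent along a facet $Q$ that lies on no mirror of $W_\rho$. Then $\rho$ induces irreducibly to the Levi factor of $Q$. So $N_P=N_Q=N_{P'}$ and $t_{PP'}t_{P'P}=1$. Induction along a minimal gallery from $P'$ to $P''$ now gives (3) whenever no mirror separates $P'$ from both $P$ and $P''$.

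Hence the spaces $N_P$ with $P$ in $C$ are canonically identified with a single space $N$. The spaces $N_Q$ with $Q$ in $\overline C$ become subspaces of $N$.

An element $x\in W_\rho$ maps $N_P$ to $N_{xP}$ by conjugation. By (3), the operator $t_x=t_{P,xP}\circ x$ on $N$ is independent of $P$ in $C$, and $t_xt_y=t_{xy}$ when lengths add. These operators are scalar multiples of the standard intertwiners.

For $s\in\Sigma$, take $P$ adjacent to the wall of $s$. The standard intertwiner of $\tau+\tau'$ has trace zero. So $t_s$ is $1$ on the $\tau$-part of $N$ and $-1/q_s$ on the $\tau'$-part. Thus $T_s=q_st_s$ gives the action of $H$.

Let $Q$ lie in the open face $C_K$ of $\overline C$ with stabilizer $W_K$. Howlett–Lehrer theory for the Levi factor of $Q$ gives
$$N_Q=N^K,\qquad \dim A_Q=[Q:P]\,\rho(1)/p_K .$$

**The form.** Since $\theta$ is real, some $w\in N_W(W_L)/W_L$ sends $\rho$ to $\bar\rho$. It normalizes $W_\rho$. Choose it so that $wC=C$; then $w^2=1$. Let $\dot w$ be a representative in $G$.

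The module $\dot wA_{wQ}$ is the constituent of $A^{U_Q}$ dual to $A_Q$. By Schur's lemma, the equation
$$(fa,\dot w\,ga')=\beta_Q(f,g)\,(a,\dot wa')\qquad(a\in A_Q,\ a'\in A_{wQ})$$
defines a perfect pairing $\beta_Q:N_Q\times N_{wQ}\to F$. These pairings are compatible with restriction. Since $C$ is connected, they come from one form $\beta$ on $N$. Orthogonality of non-dual isotypic components of $X^{U_Q}$ gives $e_K^*=e_{wK}$. Hence $T_s^*=T_{w(s)}$.

The module $A_Q$ is self-dual exactly when $wQ=Q$. In that case $\dot w\in Q$, and the trace form on $N_Q$ is $(\dim A_Q)\beta$. Such a facet exists in $C$, so $\beta$ is symmetric.

**Summation.** The facets not fixed by $w$ contribute hyperbolic spaces to $[A,X]$. The fixed facets in $C_K$ subdivide the relatively open convex cone $C_K\cap\mathfrak a^w$, which is nonempty exactly when $wK=K$. The compactly supported Euler characteristic of such a cone is $\pm1$, so the number of these facets is odd. This gives (2). ∎

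**Lemma 4.3.** *Let $H$ be the Hecke algebra of a finite Coxeter group, with all $q_s\in\pi\mathcal O\setminus\{0\}$. Let $N$ be a module with a nondegenerate symmetric form such that $T_s^*=T_{w(s)}$. Let $N^{\rm sgn}$ be the subspace where all $T_s=-1$. Then $\perp_{K=wK}N^K$ and $N^{\rm sgn}$ have the same $\delta$ and the same dimension mod 2.*

*Proof.* The $p_K$ are units. So the $\mathcal O$-span of the $T_x$ contains every $e_K$, and also the sign idempotent. Its reduction is the 0-Hecke algebra. The simple modules of that algebra are the lines $k_J$, $J\subset\Sigma$, where $T_s=0$ for $s\in J$ and $T_s=-1$ otherwise [No].

On $k_J$, the idempotent $e_K$ is nonzero exactly when $K\subset J$. The sign idempotent is nonzero exactly when $J=\emptyset$. The dual of $k_J$ is $k_{wJ}$. If a module $T$ of finite length has composition multiplicities $m_J=m_{wJ}$, then
$$\sum_{K=wK}\operatorname{length}(e_KT)\equiv\sum_{J=wJ}m_J\,\#\{K\subset J:K=wK\}\equiv m_\emptyset\pmod 2.$$
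Apply this to $\Lambda^\#/\Lambda$ and use Lemma 1.2. For the dimensions, apply it to $\Lambda/\pi\Lambda$, which satisfies the hypothesis by the Brauer–Nesbitt theorem. ∎

**Corollary 4.4.** *If all $q_s$ lie in $\pi\mathcal O$, then $[\theta,X]=0$ for every orthogonal $X$ not containing $\theta^D$. This applies to every real semisimple $\theta$.*

*Proof.* For such $X$ we have $N^{\rm sgn}=0$, so (2) and Lemma 4.3 give the first assertion. If $\theta$ is semisimple, it has multiplicity one and $\rho$ is 2-rational. Both $\tau(1)$ and $\tau(1)+\tau'(1)$ are odd, so $v(q_s)>0$. ∎

**Theorem 4.5.** *A simple group $S$ of Lie type in characteristic 2 has (P), provided it is not $\mathrm{Sp}_{2n}(2)'$, $G_2(2)'$, $F_4(2)$ or ${}^2F_4(2)'$.*

*Proof.* Let $G\supset S$ be the group of adjoint type. With these exclusions, every linear character of $U$ is trivial on the nonsimple root subgroups [How, Lemma 7]. So for irreducible $X$, the space $\operatorname{Reg}X$ vanishes unless $X$ is generic.

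By the dimension statement in Proposition 4.1, every real irreducible character of odd degree is therefore semisimple. In (1), $X$ is not generic, since $\chi(1)$ is even. All the brackets vanish by Corollary 4.4. So $G$ has (P).

Finally, $S$ is normal of odd index in $G$. An irreducible orthogonal $S$-module of even degree thus induces to a stable $G$-module with the same $\delta$. ∎

## 5. The groups $\mathrm{Sp}_{2n}(2)$

Write $G_n=\mathrm{Sp}_{2n}(2)$. Its positive roots are $\varepsilon_i\pm\varepsilon_j$ ($i<j$) and $2\varepsilon_i$, with root elements $x_\alpha$. Put $I=\Delta\setminus\{\varepsilon_1-\varepsilon_2\}$, so that $L_I=G_{n-1}$. Write $R$ for induction from $P_I$, and $X_1=X^{U_I}$.

All characters of $G_n$ are real [Gow]. They are 2-rational, being determined by their multiplicities in Deligne–Lusztig characters. So we take $F=F_0$.

We use Jordan decomposition, which is compatible with Harish-Chandra induction [GM, §4.7]. A semisimple element $s$ has centralizer $G_j\times C'$, where $C'$ is a product of linear and unitary groups. By [Cab], the characters of odd degree in the series of $s$ correspond to the trivial character of $C'$ together with one of the following characters of $G_j$.

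* The trivial character. This gives the semisimple character $\theta_s$.
* For $j\ge2$, the principal series characters $(j-1\,|\,1)$ and $((j-1,1)\,|\,\emptyset)$. These give $\theta_s'$ and $\theta_s''$.
* For $j\ge2$, the principal series character $(\emptyset\,|\,j)$. This gives $\nu_s$.
* For $j\ge2$, the index character in the series of the cuspidal unipotent character of $G_2$. That series has type $B_{j-2}$ and parameters $8,2$. This gives $\gamma_s$.

For $j\ge1$, let $t$ be obtained from $s$ by deleting two eigenvalues 1. If $j\ge2$, then
$$R\theta_t=\theta_s+\theta_s'+\theta_s''.\tag{4}$$
If $j=1$, then $R(\theta_t^D)$ is the sum of $\theta_s^D$ and an irreducible character of half its degree.

**Theorem 5.1.** *$G_n$ has (P) for $n\ge3$.*

Fix $\chi$ and $X$ as in Proposition 4.1. We show that both terms on the right of (1) vanish.

### 5.1 The brackets

Corollary 4.4 gives $[\theta_s,X]=[\gamma_s,X]=0$.

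**The characters $\theta_s'$ and $\theta_s''$.** We keep track of forms in the usual proof that duality commutes with induction. Let $Y$ be an orthogonal $G_{n-1}$-module. By Mackey's formula, $\mathbf DRY$ is the orthogonal sum of the modules
$$\langle2^{\ell(x)}\rangle\operatorname{Ind}_{P_{xK}}^G{}^x\big(Y^{U_K}\big),\qquad K=I\cap x^{-1}J .$$
Here $x\in W$ satisfies $xI>0$, and $J$ runs over the subsets of $\Delta_x=\{\alpha\in\Delta:x^{-1}\alpha>0\}$. The scalar is the size of the $U_J$-orbit of $xP_I$.

Each term occurs an even number of times unless $\Delta_x\subset xI$, that is, unless $x=w_0w_I$. This element is the sign change of $\varepsilon_1$. It centralizes $L_I$ and has length $2n-1$. Hence
$$\mathbf DRY\cong\langle2\rangle R\mathbf DY\perp Y'\perp Y'$$
for some $Y'$.

Take $Y=\theta_t$, with $j\ge2$. By (4), $\chi$ does not occur in $R\theta_t$, so $X_1$ does not contain $\theta_t^D$. Thus $\operatorname{Hom}_{L_I}(X_1,\mathbf DY)$ has even dimension, and
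$$[R\theta_t,X]=[\theta_t,X_1]=0$$
by Corollary 4.4. Therefore $[\theta_s',X]+[\theta_s'',X]=0$.

**The characters $\nu_s$.** Proposition 4.2 applies with $H=H_1\otimes H'$. The factor $H'$ has even parameters. The factor $H_1$ has type $B_j$, with parameter $q_0=1/2$ for $T_0$ and $q=2$ for $T_1,\dots,T_{j-1}$. Since $w$ preserves parameters, it acts trivially on $H_1$.

We may assume $N\neq0$, so $N=M\otimes M'$ with $M,M'$ irreducible. The space in (2) is a corresponding tensor product. By Lemma 4.3, its $\delta$ vanishes unless $M'$ is the sign module. Assume that $M'$ is the sign module. It suffices to show that
$$S=\mathop{\perp}_K\langle p_K\rangle M^K$$
has even dimension and $\delta(S)=0$.

Label the $H_1$-modules so that its index character is $(j\,|\,\emptyset)$. This swaps the two components of the labels used above. Since $\chi$ is none of $\nu_s,\theta_s,\theta_s',\theta_s''$, the module $M$ is none of
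$$(\emptyset\,|\,1^j),\quad(1^j\,|\,\emptyset),\quad(1^{j-1}\,|\,1),\quad((2,1^{j-2})\,|\,\emptyset).\tag{5}$$

Sort the sets $K$ by their initial segment $B_m$, $0\le m\le j$, and apply Lemma 4.3 to the symmetric group on the last $j-m$ letters. This replaces $S$ by $\perp_m\langle p_{B_m}\rangle M_m$. Here $M_m$ is the subspace where $B_m$ acts by the index character and $S_{j-m}$ by the sign.

By Pieri's rule and the first exclusion in (5), all these subspaces vanish unless $M=((m,1^b)\,|\,1^a)$ with $m\ge1$. In that case $M_{m-1}$ and $M_m$ are lines and the others vanish. The remaining exclusions in (5) say exactly that $m+a\ge3$.

Let $y$ span $M_{m-1}$. Consider the self-adjoint Jucys–Murphy elements $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. A box of content $c$ gives the eigenvalue $q_0q^c$ in the first component and $-q^c$ in the second. So the eigenvalues of $L_m$ occurring in $y$ are among $q_0q^{m-1}$, $q_0/q$ and $-1$. The component $y'$ of $y$ for the first eigenvalue lies in $M_m$.

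For $i\ge m$ we have $T_iy=-y$, so $(L_{i+1}^{\pm1}y,y)=q^{\mp1}(L_i^{\pm1}y,y)$. The elements $\sum_iL_i^{\pm1}$ are central. Write $[i]=1+q+\dots+q^{i-1}$ and $d=a+b$. Summing over $i\ge m$ gives
$$q^{-d}[d+1]\frac{(L_my,y)}{(y,y)}=q_0q^{m-1}+q_0q^{-b}[b]-q^{1-a}[a],$$
$$[d+1]\frac{(L_m^{-1}y,y)}{(y,y)}=q_0^{-1}q^{1-m}+q_0^{-1}q[b]-[a].$$
The operator $(L_m-q_0/q)(L_m+1)L_m^{-1}$ kills $y-y'$. Applying it to $y$ and pairing with $y$ yields
$$\frac{(y',y')}{(y,y)}=\frac{[m+b]\,(1+q_0q^{m+a-1})}{[d+1]\,[m]\,(1+q_0q^{m-1})}.$$
Also $p_{B_m}/p_{B_{m-1}}=[m](1+q_0q^{m-1})$. Therefore
$$\delta(S)=v(1+2^{m+a-2})=0,$$
because $m+a\ge3$. This proves $\sum_\theta[\theta,X]=0$.

### 5.2 Bessel spaces

In this subsection $n\ge2$, and $Z$ is any orthogonal $G_n$-module. The nontrivial commutator relations in $U$ are
$$[x_{\varepsilon_i-\varepsilon_j},x_{2\varepsilon_j}]=x_{\varepsilon_i+\varepsilon_j}x_{2\varepsilon_i},\qquad[x_\alpha,x_\beta]=x_{\alpha+\beta}\quad(\alpha,\beta,\alpha+\beta\text{ short}).$$
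So a linear character of $U$ takes arbitrary signs on the simple roots and a common sign on $\varepsilon_{n-1}+\varepsilon_n$ and $2\varepsilon_{n-1}$. It is trivial on the other roots. Let $\operatorname{Wh}(Z)$ be the eigenspace of the character that is $-1$ exactly on the simple roots.

Let $P^\circ=U^\circ\rtimes\mathrm{Sp}_2(2)$ be the minimal parabolic subgroup of the root $2\varepsilon_n$. For signs $a,b$, let $\mu_{ab}$ be the character of $U^\circ$ with these values:

* $-1$ on $2\varepsilon_{n-1}$, and on $\varepsilon_i-\varepsilon_{i+1}$ for $i\le n-2$;
* $a$ on $\varepsilon_{n-1}-\varepsilon_n$, and $b$ on $\varepsilon_{n-1}+\varepsilon_n$;
* $1$ on all other roots.

The group $\mathrm{Sp}_2(2)\cong S_3$ fixes $\mu_{--}$ and permutes the other three transitively. Let $\lambda_\eta$ be the linear extension of $\mu_{--}$ to $P^\circ$ with value $\eta=\pm1$ on $2\varepsilon_n$. Let $B^+(Z)$ be the $\mu_{++}$-eigenspace. Let $B^-(Z)$ be the sum of the eigenspaces of $\lambda_+$ and $\lambda_-$.

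The space $\operatorname{Reg}Z$ is the sum of $\operatorname{Wh}(Z)$ and the eigenspaces of $\mu_{+-}$ and $\mu_{--}$. The complement of $B^-(Z)$ in the last of these is a stable $S_3$-module. Hence
$$\operatorname{Reg}Z\quad\text{and}\quad\operatorname{Wh}(Z)\perp B^+(Z)\perp B^-(Z)\tag{6}$$
have the same $\delta$ and the same dimension mod 2.

**Lemma 5.2.** $B^+(Z)\cong\langle2^{n-1}\rangle\big(\operatorname{Wh}(Z)\perp\operatorname{Wh}(Z_1)\big)$.

*Proof.* This is a root exchange in the sense of [GRS]. For $0\le i<n$, let $U^{(i)}$ be the Sylow subgroup defined by the ordering $1,\dots,i,n,i+1,\dots,n-1$. Put $N_i=U^{(i)}\cap U^{(i-1)}$ for $1\le i<n$, and $N_n=U^\circ$. Each $N_i$ has a character $\mu_i$ that is $-1$ exactly on $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_{n-2}-\varepsilon_{n-1},2\varepsilon_{n-1}$. Note that $\mu_n=\mu_{++}$.

Each of $N_i$ and $N_{i+1}$ is generated by their intersection and one root element, say $x$ and $x'$. On the eigenspace of the common character of the intersection, $x$ and $x'$ are anticommuting isometric involutions. Their fixed spaces are the eigenspaces of $\mu_i$ and $\mu_{i+1}$. The map $1+x'$ carries the first onto the second and multiplies the form by 2.

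Finally, $\mu_1$ has two extensions to $U^{(0)}$. Their eigenspaces are conjugate to $\operatorname{Wh}(Z)$ and $\operatorname{Wh}(Z_1)$. ∎

**Lemma 5.3.** *If $Z$ is irreducible, then $\dim B^-(Z)\le1$.*

*Proof.* We use Gelfand's trick. Suppose that the double coset of $x\in W$ supports an intertwiner between $\lambda_\eta$ and $\lambda_{\eta'}$. We show that $\eta=\eta'$ and that the double coset contains an element of square 1. Inversion then fixes the two Hecke algebras pointwise. So the modules $\operatorname{Ind}\lambda_\pm$ are multiplicity free and disjoint.

Let $h$ be the linear form with $h(\varepsilon_i)=n-i$. The roots of $P^\circ$ are those with $h\ge0$. On short roots, $\lambda_\pm$ equals $-1$ exactly when $h=1$. So $h(x\alpha)\le1$ for every short $\alpha$ with $h(\alpha)=1$.

Put $g_i=h(x\varepsilon_i)$. The numbers $|g_i|$ are a permutation of $0,\dots,n-1$. Within the double coset we may assume $g_n=c\ge0$, and that $x^{-1}\varepsilon_n$ is one of the $\varepsilon_i$. Then
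$$g_i-g_{i+1}\le1,\qquad g_{n-1}\le1-c.$$
So $g_1,\dots,g_{n-1}$ is a concatenation of runs, each descending in steps of 1 and lying above the preceding run.

If $c=0$, the last run is negative or has the form $(t,\dots,1)$. In the latter case $x$ fixes the corresponding $\varepsilon_i$.

If $c>0$, the sequence contains $0$ and omits $\pm c$. The last run must then be $(0,-1,\dots,1-c)$. So $x$ interchanges $\varepsilon_n$ and $\varepsilon_{n-c}$, and sends $\varepsilon_{n-c+i}$ to $-\varepsilon_{n-i}$ for $0<i<c$.

In both cases the remaining runs are negative, and $x$ reverses and negates each corresponding interval of indices. Thus $x^2=1$. Moreover $x$ either fixes $2\varepsilon_n$ or interchanges it with $2\varepsilon_{n-c}$, on which $\lambda_+$ and $\lambda_-$ agree. So $\eta=\eta'$. ∎

**Lemma 5.4.** *If $Z$ is irreducible and generic, and $\dim B^+(Z)=\dim B^-(Z)=1$, then $\delta(B^+(Z))=\delta(B^-(Z))$.*

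*Proof.* We identify $B^+(Z)\perp B^-(Z)$ with the Whittaker space of a theta lift. The calculation is modelled on the classical relation between Whittaker and Bessel periods (compare [Fu]).

**Setup.** Let $\lambda_\eta$ be the character occurring in $B^-(Z)$, and put $r=n-1$. Let $(E,\mathfrak q)$ be the quadratic space over $\mathbb F_2$ that is the sum of $r$ hyperbolic planes, with singular bases $y_l,y_l'$, and a plane $E_0$. Take $E_0$ hyperbolic if $\eta=1$ and anisotropic if $\eta=-1$. Put $Y=\langle y_1,\dots,y_r\rangle$. Fix $e_0\in E_0$ with $\mathfrak q(e_0)=1$, and let $\tau$ be the reflection in $e_0$.

The Weil representation of $G_n\times O(E)$ is the orthogonal module $\omega$ of functions of $(e_1,\dots,e_n)\in E^n$. The group $O(E)$ acts by permutations, and $G_n$ acts as follows:

* $x_{2\varepsilon_i}$ multiplies by $(-1)^{\mathfrak q(e_i)}$;
* $x_{\varepsilon_i+\varepsilon_j}$ multiplies by $(-1)^{(e_i,e_j)}$;
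* $x_{\varepsilon_i-\varepsilon_j}$ substitutes $e_j+e_i$ for $e_j$;
* sign changes act by normalized Fourier transforms, up to sign.

These formulas are multiplicative in $E$. For the anisotropic plane they give the restriction of Gérardin's Weil representation of $\mathrm{GU}_{2n}(2)$ [Ge]. For a hyperbolic plane, a partial Fourier transform turns them into the permutation action on the natural module $\mathcal V$ of $G_n$.

Hence $\omega=\perp_{u\in\mathcal V^r}\omega_u$, and $G_n$ permutes the summands. Let $v_1,\dots,v_n$ be the basis of the standard Lagrangian of $\mathcal V$. If $u_l=\sum_i\xi_{il}v_i$ for all $l$, then $\omega_u$ consists of the functions supported on $(Y^\perp)^n$ of the form
$$(-1)^{\sum\xi_{il}a_{il}}\,\varphi(\bar e_1,\dots,\bar e_n),\qquad e_i=\sum_la_{il}y_l+\bar e_i,\quad\bar e_i\in E_0.\tag{7}$$

A Sylow 2-subgroup $U_E$ of the index-two subgroup $\Omega(E)$ (the kernel of the Dickson invariant) is generated by the following elements. We define its nondegenerate character $\psi_E$ on each kind.

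* The maps $y_l\mapsto y_l+y_m$ with $m<l$, acting dually on the $y'$. Here $\psi_E=-1$ exactly when $l=m+1$.
* The maps $z_{lm}:y_l'\mapsto y_l'+y_m,\ y_m'\mapsto y_m'+y_l$. Here $\psi_E=1$.
* The Eichler maps, acting on $Y^\perp$ by $e\mapsto e+(e,c)y_l$ with $c\in E_0$. Here $\psi_E=(-1)^{(e_0,c)}$ if $l=r$, and $\psi_E=1$ otherwise.

The reflection $\tau$ preserves $\psi_E$. Write $\operatorname{Wh}_E$ for the $\psi_E$-eigenspace.

**The space $\operatorname{Wh}(\omega)$.** Its elements are supported on pairwise orthogonal tuples with $\mathfrak q(e_i)=0$ for $i\le r$ and $\mathfrak q(e_n)=1$. If some $e_i$ with $i\le r$ depends on its predecessors, then a substitution $e_{i+1}\mapsto e_{i+1}+e_i+\cdots$ fixes the tuple and has character value $-1$. So only independent tuples occur. By Witt's theorem they form the orbit of $(y_1,\dots,y_r,e_0)$. It follows that
$$\operatorname{Wh}(\omega)\cong\operatorname{Ind}_{U_E\langle\tau\rangle}^{O(E)}(\psi_E\otimes1).\tag{8}$$

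**The space $\operatorname{Wh}_E(\omega)$.** The element $z_{lm}$ acts on $\omega_u$ by $(-1)^{\langle u_l,u_m\rangle}$. So only isotropic tuples $u$ contribute, and using $G_n$ we may assume that (7) applies.

The Eichler maps force $\varphi$ to be supported where $\sum_i\xi_{il}\bar e_i$ equals $0$ for $l<r$ and $e_0$ for $l=r$. In particular $u_r$ is independent of its predecessors. The map $y_l\mapsto y_l+y_m$ replaces $u_l$ by $u_l+u_m$ and leaves $\varphi$ unchanged. As in the previous step, this forces all the $u_l$ to be independent.

The contributing $U_E$-orbits therefore correspond to isotropic flags of length $r$, that is, to $G_n/P^\circ$. Hence
$$\operatorname{Wh}_E(\omega)\cong\operatorname{Ind}_{P^\circ}^{G_n}\mathcal J$$
as orthogonal modules. Up to scaling the form, $\mathcal J$ is the space of functions $e\mapsto\varphi(0,\dots,0,e_0,e)$ on $E_0$.

On $\mathcal J$, the element $x_{\varepsilon_r-\varepsilon_n}$ translates by $e_0$, and $x_{\varepsilon_r+\varepsilon_n}$ multiplies by $(-1)^{(e_0,e)}$. The other root elements of $U^\circ$ act by their common values under the $\mu_{ab}$. So each $\mu_{ab}$ occurs once.

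Choose $e\in E_0$ with $(e,e_0)=1$. The functions $\mathbf 1_e\pm\mathbf 1_{e+e_0}$ have equal norms and span the eigenspaces of $\mu_{\pm-}$. The element $x_{2\varepsilon_n}$ acts on both by $\eta$, and $\tau$ acts on them by $\pm1$.

**Conclusion.** Put $\Theta=\operatorname{Hom}_{G_n}(Z,\omega)$. By Frobenius reciprocity, $\operatorname{Wh}_E(\Theta)$ is similar to $\langle3\rangle B\perp B^-(Z)$, where $B$ is isometric to a subspace of $B^+(Z)$. The reflection $\tau$ acts by $-1$ on the second summand.

Since $Z$ is generic, $\Theta$ embeds in (8). So $\Theta|_{\Omega(E)}$ is a sum of distinct generic modules. There are at most two, because $\dim\operatorname{Wh}_E(\Theta)\le2$. By (8), the Whittaker vector of a $\tau$-stable constituent is fixed by $\tau$. Since $\tau$ has the eigenvalue $-1$, there must be exactly two constituents, interchanged by $\tau$. In particular $B\cong B^+(Z)$.

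Both constituents are 2-rational. Their Whittaker lines are either orthogonal and isometric, or both isotropic. In either case $\delta(\operatorname{Wh}_E(\Theta))=0$, which proves the lemma. ∎

### 5.3 End of the proof of Theorem 5.1

It remains to show that $\delta(\operatorname{Reg}X)=0$. By Proposition 4.1 and (6), an irreducible orthogonal module $Z$ satisfies
$$\dim Z^D\equiv\dim\operatorname{Wh}(Z)+\dim B^+(Z)+\dim B^-(Z)\pmod 2.\tag{9}$$
Since $\chi(1)$ is even, $X$ is not generic. If $B^+(X)=0$, then $B^-(X)=0$ by (9) and Lemma 5.3, and we are done.

Otherwise, by Lemma 5.2, $X_1$ contains a generic module $Y=\theta_t^D$. So $\chi$ occurs in $R\theta_t$. By (4), $t$ has no eigenvalue 1. Hence $Y_1=0$ and $RY=Z\perp X$, with $Z$ generic and $\dim Z=2\dim X$. Both $Z_1$ and $X_1$ are isomorphic to $Y$ as modules. Lemmas 5.2 and 5.3, together with (9), give

| | $Y$ | $Z$ | $X$ |
|---|---|---|---|
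| $\dim B^+$ | 1 | 2 | 1 |
| $\dim B^-$ | 1 | 0 | 1 |

Give $X$ the form it inherits from $RY$. Projecting $1\otimes Y$ to $X$ multiplies the form by $\dim X/\dim RY=1/3$. So $X_1\cong\langle3\rangle Y$, and Lemma 5.2 gives $B^+(X)\cong\langle6\rangle B^+(Y)$.

If $b$ spans $B^-(Y)$ and has character $\lambda_\eta$, then
$$\sum_{u\in U_I}\lambda_\eta(u)\,u\,w_0w_I\otimes b$$
spans $B^-(RY)=B^-(X)$. Its norm is $2^{2n-1}(b,b)$. Therefore
$$\delta(\operatorname{Reg}X)=\big(\delta(B^+(Y))+1\big)+\big(\delta(B^-(Y))+1\big)=0$$
by Lemma 5.4. ∎

**Corollary 5.5** (Hoyer [Ho3]). *Weyl groups have (P).*

*Proof.* Their nonabelian composition factors are alternating groups, $U_4(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^+(2)$. The cyclic groups and the simple groups of 3.1, 4.5 and 5.1 form a closed class, by the list of odd-index maximal subgroups in [LS, Ka]. Apply Theorem 2.1. ∎

## 6. Odd characteristic

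**Proposition 6.1.** *Let $p$ be an odd prime. Let $H$ be the Hecke algebra over $F$ of a Weyl group $R$, with parameters $p^{c_s}$ ($c_s\ge1$) and involution $T_s^*=T_s$. If all absolutely irreducible constituents of an orthogonal $H$-module $N$ have even degree, then $\delta(N)=0$.*

*Proof.* Every absolutely irreducible $H$-module carries an invariant symmetric form. We may pass to an isotypic component and restrict to a factor of $R$ on which the degree is even. So assume that $R$ is irreducible.

Consider the generic algebra with parameters $u^{c_s}$. Its irreducible representations are defined over $\mathbb Q(u)$, except possibly those of degree 2 in $G_2$, 512 in $E_7$ and 4096 in $E_8$ [GP, Chapter 9]. The corresponding characters of $R$ lie outside the principal 2-block: they lie over Steinberg characters of $\mathrm{SL}_2(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^+(2)$ on reduction mod 2. Since $p\equiv1\pmod\pi$, the specializations at $p$ and at $1$ have the same composition factors mod $\pi$. Lemma 1.2 settles these cases.

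Now let $Z$ be irreducible of even dimension over $\mathbb Q(u)$. Represent its determinant by a squarefree polynomial $d(u)$. For every skew element $x$ acting invertibly, $d(u)\equiv\det_Z(x)$ modulo squares, because alternating matrices have square determinant.

Let $a\ne0$ be either 1 or not a root of unity. The algebra specialized at $a$ is semisimple, since its Schur elements are products of monomials and cyclotomic polynomials [GP]. So $Z_a$ is irreducible, self-dual and of even dimension. Some $x=y-y^*$ with $y\in\sum\mathbb ZT_w$ therefore acts invertibly on $Z_a$. It follows that $d(a)\ne0$, and that $d(a)$ represents $\det Z_a$ for $a=1$ and $a=p$. Consequently
$$d(u)=c\,u^e\prod_{m\in\mathcal M}\Phi_m(u),\qquad\mathcal M\subset\{2,3,\dots\}.$$

The bar involution $u\mapsto u^{-1}$, $T_s\mapsto T_s^{-1}$ commutes with $*$. It preserves the isomorphism class of $Z$, since it is trivial at $u=1$. So
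$$d(u^{-1})/d(u)=u^{-2e-\sum_{m\in\mathcal M}\deg\Phi_m}$$
is a square. As $\deg\Phi_m$ is even for $m\ge3$, this forces $2\notin\mathcal M$.

For $m\ge3$, the integers $\Phi_m(p)$ and $\Phi_m(1)$ have the same 2-adic valuation. It is 1 if $m$ is a power of 2, and 0 otherwise. So $d(p)$ and $d(1)$ have the same valuation, which is even by Corollary 5.5. ∎

**Theorem 6.2.** *Finite groups of Lie type in odd characteristic $p$ have (P).*

*Proof.* We first restrict to a Borel subgroup $UT$, as in [HN, Ho2]. Let $V$ be absolutely irreducible, orthogonal and of even dimension. Since $|U|$ is odd, the complement of $V^U$ is a stable $U$-module. So $V^U$ has even dimension and $\delta(V)=\delta(V^U)$.

Assume $V^U\ne0$. Its $T$-weights form the $W$-orbit of a character $\theta$. If $\theta^2\ne1$, then $V^U$ is a stable $T$-module and we are done.

Otherwise the weight spaces are mutually orthogonal. Let $s$ be a simple reflection with root subgroup $X_s$ and $s\theta\ne\theta$. Then $e_U\dot s:V_\theta\to V_{s\theta}$ is a similitude with multiplier $|X_s|^{-1}$, a unit. So all weight spaces have the same dimension and the same $\delta$. We may assume that their number is odd. Then $N=V_\theta$ has even dimension and $\delta(V)=\delta(N)$.

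Let $e_\theta$ be the idempotent of $\theta$ in $F[UT]$. The space $N$ is an absolutely irreducible module for $e_\theta FGe_\theta$, which has the basis $b_w=e_\theta\dot we_\theta$, $w\in W_\theta$. By [HK, HL1] and [Lu, Chapter 8], $W_\theta=R\rtimes C$ with the following properties.

* The $b_w$ with $w\in R$ span a Hecke algebra $H$ as in Proposition 6.1. The generator $T_s$ is a self-adjoint $F$-multiple of $b_s$, because the two eigenvalues of $b_s$ have ratio $-p^{c_s}\ne-1$.
* For $c\in C$, the products $b_cb_w$ and $b_wb_c$ are nonzero multiples of $b_{cw}$ and $b_{wc}$. In particular $b_c^*b_c$ is a scalar. Comparing coefficients of the identity shows that this scalar is a power of $p$.
* The group $C$ is abelian. Indeed, in a regular embedding $R$ is the stabilizer of an extension $\tilde\theta$ of $\theta$, and $c\mapsto c\tilde\theta/\tilde\theta$ embeds $C$ in $\operatorname{Irr}(\tilde T/T)$.

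The constituents of $N|_H$ are conjugate under $C$. If they have even degree, apply Proposition 6.1.

If they have odd degree, they are defined over $\mathbb Q$. The homogeneous components are then orthogonal, and the $b_c$ permute them by similitudes with unit multipliers. We may assume that their number is odd. As in the proof of Theorem 2.1, write one component as $Y\otimes M$, with $\dim Y$ odd, $\dim M$ even and $\delta(N)=\delta(M)$.

For $c$ in the stabilizer of this component, write $b_c=a_c\otimes m_c$ with $a_c\in\mathrm{SO}(Y)$. The $m_c$ are similitudes with unit multipliers. They form an absolutely irreducible projective representation of an abelian group. Their commutators are scalar isometries, hence $\pm1$. So each $m_c^2$ is a scalar, and $m_c^*=\pm m_c$.

The $m_c$ span $\operatorname{End}(M)$, so one of them is skew. Its determinant is a unit and represents $\det M$. Thus $\delta(M)=0$. ∎

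## 7. Proof of Theorem B

Let $\mathcal C$ consist of all simple groups other than the 28 exceptions. Every nonabelian member has (P), by 3.1, 4.5, 5.1 and 6.2. Here we use $\mathrm{Sp}_4(2)'\cong A_6$, $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$.

Liebeck–Saxl [LS] and Kantor [Ka] list the maximal subgroups of odd index in these groups.

* In characteristic 2 they are parabolic.
* In alternating groups their nonabelian composition factors are alternating or $L_3(2)$.
* In odd characteristic their nonabelian composition factors are alternating, of Lie type in odd characteristic, or among $L_3(2)$, $U_4(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^+(2)$.

None of the 28 exceptions occurs, so $\mathcal C$ is closed. Theorem 2.1 completes the proof. ∎
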